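\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Orb}{\mathbf{O}}

\title{The reducible polars of Klein's quartic, by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short elementary proof of the theorem of Pokora and Ro\'e on the singularities of the 21 reducible polars of Klein's quartic. We also prove a failure of containment which they had verified by computer.
\end{abstract}

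\section*{Introduction}

The smooth plane curve
\[C:\quad x^3y+y^3z+z^3x=0\]
goes back to F.~Klein \cite{Kle}, who showed that it is preserved by a group $G$ of 168 projectivities. Each of the 21 involutions in $G$ fixes a line pointwise, and these lines form Klein's arrangement.

Exactly 21 polar cubics of $C$ are reducible, and each is the union of one of these lines and a smooth conic. P.~Pokora and J.~Ro\'e \cite{PR} studied the resulting arrangement $\cK$ of 21 lines and 21 conics. Their main result says that the singularities of $\cK$ are 189 ordinary quadruple points, 252 ordinary triple points and 42 nodes, and it locates them relative to $C$ and to the orbits of $G$.

Their proof takes the list of reducible polars from the work of I.~Dolgachev and V.~Kanev on the Steinerian curve \cite{DK}. It then uses the position of the special orbits on the invariant curves, the incidence theorem of \cite{JOS}, and computations with lines and conics over the field of seventh roots of unity. The later account \cite{GP} quotes the result from \cite{PR}, and we know of no other proof.

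In this note we prove the whole result, including the list of reducible polars, without these tools (Proposition \ref{pro:polars}, Theorem \ref{thm:main} and Corollary \ref{cor:conics}). We keep from \cite{PR} the idea of examining two fibres of the gradient map, and make two changes.
\begin{enumerate}
\item We use the classical octahedral equation of $C$. The nine points of each fibre can then simply be written down. B\'ezout's theorem gives all the transversality statements at once, and also separates the nodes from the other singular points.
\item We replace the Steinerian by an identity of linear algebra, which shows that every reducible polar comes from an involution of $C$.
\end{enumerate}
Octahedral coordinates have been used before for the 21 lines and the bitangents; see \cite{Elk,GP,JPZ}. The identity says that $C$ has a dual quartic in the sense of apolarity theory \cite{Dol}. We claim no novelty for that fact, only for its use here.

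Section \ref{sec:lines} collects what we need about $G$, and Section \ref{sec:polars} contains the proof. In Section \ref{sec:numbers} we recall the numerical consequences drawn in \cite{PR}. In Section \ref{sec:containment} we prove that the ideal $I_2$ of all singular points of $\cK$ satisfies $I_2^{(3)}\not\subseteq I_2^2$, which was checked in \cite{PR} with Singular.

The ground field is $\bbC$ throughout.

\section{Centres, axes and bitangents}\label{sec:lines}

An involution of $\bbP^2$ has a line of fixed points, its \emph{axis}, and one further fixed point, its \emph{centre}. Below, these words always refer to involutions in $G=\operatorname{Aut}(C)\subset\operatorname{PGL}(3,\bbC)$. We assume only the following classical facts.

\begin{proposition}[\cite{Kle}; see \cite{Elk}, {\cite[\S2]{BDH}}, {\cite[\S3]{JPZ}}]\label{pro:classical}\leavevmode
\begin{enumerate}
\item In suitable coordinates, $C$ is defined by
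\[F=x^4+y^4+z^4+a(x^2y^2+y^2z^2+z^2x^2),\qquad a^2+3a+18=0.\]
\item The group $G$ has order $168$. Its $21$ involutions are conjugate, and have distinct centres and distinct axes.
\item The $28$ bitangents of $C$ form one orbit of $G$.
\item For $n=21,28,42,56$ there is a unique orbit $\Orb_n\subset\bbP^2$ of size $n$.
\end{enumerate}
\end{proposition}

The last item serves only to name the orbits that will appear. We work in the coordinates of the first item, so $G$ contains all permutations and sign changes of $x,y,z$. Note that $a$ is not real.

Two lines will represent all the others.
\begin{itemize}
\item The line $A:z=0$ is an axis. It contains the four centres $[1:0:0]$, $[0:1:0]$, $[1:\pm1:0]$, whose axes are
\begin{equation}\label{eq:axesA}
x=0,\qquad y=0,\qquad x\pm y=0.
\end{equation}
\item The line $B:x+y+z=0$ is a bitangent, because
\[F(x,y,-x-y)=(a+2)(x^2+xy+y^2)^2.\]
Its points of contact are $[\omega:\omega^2:1]$ and $[\omega^2:\omega:1]$, where $\omega^2+\omega+1=0$. It contains the three centres $[1:-1:0]$, $[0:1:-1]$, $[-1:0:1]$, whose axes are
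\begin{equation}\label{eq:axesB}
x=y,\qquad y=z,\qquad z=x.
\end{equation}
\end{itemize}
The next lemma is also classical, and follows from a count.

\begin{lemma}\label{lem:joins}
Every axis contains exactly four centres, every bitangent exactly three, and any other line at most one.
\end{lemma}

\begin{proof}
By transitivity, each of the 21 axes contains at least four centres, and each of the 28 bitangents at least three. These 49 distinct lines already account for
\[21\binom42+28\binom32=210=\binom{21}2\]
pairs of centres, that is, for all of them.
\end{proof}

\section{The arrangement of reducible polars}\label{sec:polars}

We write $\partial_p$ for the derivative along $p\in\bbC^3$, and use the same letter for a nonzero vector and its point in $\bbP^2$. The \emph{polar} of $p$ is the cubic $P_p:\partial_pF=0$. The \emph{gradient map} sends a point $r$ to the line
\[\nabla(r):\quad F_x(r)\,x+F_y(r)\,y+F_z(r)\,z=0,\]
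which for $r\in C$ is the tangent at $r$. Both constructions commute with $G$, and
\begin{equation}\label{eq:reciprocity}
r\in P_p\iff p\in\nabla(r).
\end{equation}
In particular, $P_p\cap P_{p'}=\nabla^{-1}(L)$ for any two distinct points $p,p'$ of a line $L$. This set is finite, since a curve contained in it would meet the polar of a point outside $L$ in a singular point of $C$. So polars of distinct points have no common component.

\begin{lemma}\label{lem:dual}
There is a linear functional $\lambda$ on quartic forms such that
\[\lambda(Q\cdot\partial_u\partial_vF)=\partial_u\partial_vQ\]
for every quadratic form $Q$ and all $u,v\in\bbC^3$.
\end{lemma}

\begin{proof}
Let $\lambda$ be $\frac1{12}$ on $x^4,y^4,z^4$, be $\frac1{4a}$ on $x^2y^2,y^2z^2,z^2x^2$, and vanish on the other monomials. By linearity and symmetry, it suffices to test monomials $Q$ against
\[F_{xy}=4axy\qquad\text{and}\qquad F_{xx}=12x^2+2a(y^2+z^2).\]
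If the product is odd in some variable, both sides vanish. Up to symmetry, the remaining cases are
\[\lambda(xyF_{xy})=1,\qquad\lambda(x^2F_{xx})=2,\qquad
\lambda(y^2F_{xx})=\frac{a^2+3a+18}{6a}=0.\qedhere\]
\end{proof}

\begin{proposition}\label{pro:polars}
The polar $P_p$ is reducible if and only if $p$ is one of the $21$ centres. It is then the union of the corresponding axis and a smooth conic, which cross transversely at two points.
\end{proposition}

\begin{proof}
All centres are equivalent under $G$ to $[0:0:1]$, whose polar is given by
\[F_z=2z(ax^2+ay^2+2z^2).\]
This is the axis $A$ and a smooth conic, meeting at the two points $[1:\pm i:0]$.

Conversely, suppose that $\partial_pF=\ell q$ with $\ell$ linear. Let $u,v$ be any basis of $\ker\ell$, and choose a linear form $m$ with $m(u)=0$ and $m(v)=1$. Since $\partial_u\partial_pF=\ell\,\partial_uq$ and $\partial_v\partial_pF=\ell\,\partial_vq$, we have
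\[(m\,\partial_uq)\cdot\partial_v\partial_pF=(m\,\partial_vq)\cdot\partial_u\partial_pF.\]
Applying $\lambda$ gives $\partial_v\partial_p(m\,\partial_uq)=\partial_u\partial_p(m\,\partial_vq)$, that is,
\[\partial_u\partial_pq+m(p)\,\partial_u\partial_vq=m(p)\,\partial_u\partial_vq.\]
Thus $\partial_u\partial_pq=0$ for every $u\in\ker\ell$, so the linear form $\partial_pq$ is a multiple of $\ell$.

If $\ell(p)=0$, Euler's formula gives first $2q(p)=(\partial_pq)(p)=0$, and then
\[3(\partial_wF)(p)=(\partial_w\partial_pF)(p)=\big(\partial_w(\ell q)\big)(p)=0\quad\text{for all }w.\]
This is impossible because $C$ is smooth. So there are coordinates $X,Y,Z$ in which $p=(0,0,1)$ and, after scaling, $\ell=Z$. As $q_Z$ is a multiple of $Z$, the form $q$ is even in $Z$. Hence $F_Z=Zq$ is odd in $Z$, and $F$ is even in $Z$. Therefore $Z\mapsto-Z$ is an involution in $G$ with centre $p$.
\end{proof}

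\begin{definition}
Following \cite{PR}, let $\cK$ be the sum of the 21 reducible polars, $\cK_1$ the sum of their lines, and $\cK_2$ the sum of their conics.
\end{definition}

These curves are reduced, since no two polars share a component. By \eqref{eq:reciprocity} and Lemma \ref{lem:joins}, two reducible polars meet only over an axis or a bitangent.

\begin{proposition}\label{pro:fibres}
If $L$ is an axis or a bitangent, then $\nabla^{-1}(L)$ consists of nine distinct points. At each of them, the polars of any two distinct points of $L$ are smooth and transverse.
\end{proposition}

\begin{proof}
The fibre is the intersection of any two such polars, which are cubics with no common component. By B\'ezout's theorem, both claims follow once we exhibit nine distinct points in it. We may assume that $L=A$ or $L=B$.

The fibre over $A$ is given by $F_x=F_y=0$, that is, by
\[x(2x^2+ay^2+az^2)=y(ax^2+2y^2+az^2)=0.\]
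With $b^2=-a/2$, $c^2=-a/(a+2)$ and independent signs, it contains the nine points
\begin{equation}\label{eq:fibreA}
[0:0:1];\qquad[\pm b:0:1],\ [0:\pm b:1];\qquad[\pm c:\pm c:1].
\end{equation}

The fibre over $B$ is given by $F_x=F_y=F_z$, and
\[F_x-F_y=2(x-y)\big(2(x^2+xy+y^2)+a(z^2-xy)\big).\]
At $(t,1,1)$ the last factor equals $2t^2+(2-a)t+2+a$. This quadratic has discriminant $a^2-12a-12=-15(a+2)\ne0$, and takes the value $6$ at $t=1$. So it has two distinct roots $t_1,t_2\neq1$, and $F_x-F_y$ vanishes at the nine distinct points
\begin{equation}\label{eq:fibreB}
\begin{gathered}
{[1:1:1]};\qquad[\omega:\omega^2:1],\ [\omega^2:\omega:1];\\
{[t_j:1:1]},\ [1:t_j:1],\ [1:1:t_j]\qquad(j=1,2).
\end{gathered}
\end{equation}
This set is stable under permutations of the coordinates, so $F_y-F_z$ vanishes on it too.
\end{proof}

\begin{theorem}[Pokora--Ro\'e]\label{thm:main}
The singularities of $\cK$ are $189$ ordinary quadruple points, $252$ ordinary triple points and $42$ nodes. The quadruple points form the preimage under $\nabla$ of the set of axes, and the triple points that of the set of bitangents. The nodes are those of the individual polars.

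These points fall into the eight $G$-orbits below. The last two columns count the components of $\cK$ through each point.
\[
\begin{array}{l|c|c|c|c}
\text{type}&\text{representative}&\text{orbit}&\text{lines}&\text{conics}\\ \hline
\text{quadruple}&[0:0:1]&\Orb_{21}&4&0\\
&[b:0:1],\ [c:c:1]&\text{two of size }84&1&3\\ \hline
\text{triple}&[1:1:1]&\Orb_{28}&3&0\\
&[\omega:\omega^2:1]&\Orb_{56}&0&3\\
&[t_1:1:1],\ [t_2:1:1]&\text{two of size }84&1&2\\ \hline
\text{node}&[1:i:0]&\Orb_{42}&1&1
\end{array}
\]
Of these orbits only $\Orb_{56}$, the set of contact points of the bitangents, lies on $C$. The conic in the polar of a centre $p$ cuts $C$ in the eight contact points of the four bitangents through $p$.
\end{theorem}

\begin{proof}
\emph{Singularities.} By \eqref{eq:reciprocity} and Lemma \ref{lem:joins}, a point $r$ lies on four reducible polars if $\nabla(r)$ is an axis, on three if $\nabla(r)$ is a bitangent, and on at most one otherwise. By Proposition \ref{pro:fibres}, the first two cases give $21\cdot9=189$ ordinary quadruple points and $28\cdot9=252$ ordinary triple points. The polars through these points are smooth there, so a node of one reducible polar lies on no other. The remaining singularities are therefore $21\cdot2=42$ nodes.

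\emph{Orbits.} The nodes form one orbit, because $G$ is transitive on the reducible polars and $y\mapsto-y$ exchanges the points $[1:\pm i:0]$. The stabilizer of $A$ has order $168/21=8$, so it is the group of signed permutations of $x,y$. Its orbits on \eqref{eq:fibreA} have sizes $1,4,4$. The stabilizer of $B$ has order $168/28=6$, so it is the group of permutations of $x,y,z$. Its orbits on \eqref{eq:fibreB} have sizes $1,2,3,3$. Multiplying by 21 and by 28 respectively gives the sizes of the $G$-orbits.

\emph{Components.} An axis through $r$ is part of a reducible polar through $r$. So the axes through a point of \eqref{eq:fibreA} are among \eqref{eq:axesA}, and those through a point of \eqref{eq:fibreB} are among \eqref{eq:axesB}. The number of lines is now visible from the coordinates, and the other branches are conics.

\emph{Position relative to $C$.} If $r\in C$, then $r\in\nabla(r)$. No point of \eqref{eq:fibreA} lies on $A$, the line $B$ meets $C$ only at its contact points, and $F(1,i,0)=2-a\ne0$. So only $\Orb_{56}$ lies on $C$. Each centre $p$ lies on $28\cdot3/21=4$ bitangents, whose eight contact points belong to $P_p$ by \eqref{eq:reciprocity}. They lie on no axis, hence on the conic, and by B\'ezout's theorem the conic meets $C$ nowhere else.
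\end{proof}

The last column of the table gives the following.

\begin{corollary}\label{cor:conics}
The singularities of $\cK_2$ are $84+84+56=224$ ordinary triple points and $84+84=168$ nodes.
\end{corollary}

\begin{remark}\label{rmk:hessian}
The Hessian matrix of $F$ at $r$ annihilates $p$ exactly when $P_p$ is singular at $r$. So the 42 nodes of $\cK$ lie on the Hessian curve. By Proposition \ref{pro:fibres} the triple and quadruple points do not, and $\nabla$ is a local isomorphism at them.
\end{remark}

\begin{remark}\label{rmk:duality}
In Klein's coordinates, $G$ is generated by two symmetric matrices and a permutation matrix \cite{Elk}, so the same group of matrices acts on the dual plane. This is how the two planes are identified in \cite{PR}. The lines dual to the centres then form a copy of $\cK_1$, whose quadruple points $\Orb_{21}$ are the axes and whose triple points $\Orb_{28}$ are the bitangents. In that notation $\cK=\nabla^*\cK_1$, and the first two blocks of the table are $\nabla^{-1}(\Orb_{21})$ and $\nabla^{-1}(\Orb_{28})$.
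\end{remark}

\section{Numerical invariants}\label{sec:numbers}

Three consequences follow by substitution, as in \cite[\S\S3--5]{PR}, where the definitions can be found. The Harbourne index of $\cK$ is
\[\frac{63^2-4\cdot42-9\cdot252-16\cdot189}{483}=-\frac{71}{23}.\]
The logarithmic Chern slope of $\cK_2$ is
\[\frac{9-8\cdot21+2\cdot168+5\cdot224}{3-2\cdot21+168+2\cdot224}=\frac{1297}{577}\approx2.25.\]
Finally, the total Tjurina number of $\cK$ is at most its total Milnor number $42+4\cdot252+9\cdot189=2751$. For a free curve of degree 63 the total Tjurina number has the form $62^2-k(62-k)\ge2883$, and for a nearly free curve it is one less than a number of this form \cite{Dim}. So $\cK$ is neither free nor nearly free.

\section{On the failure of containment}\label{sec:containment}

Let $S=\bbC[x,y,z]$. For $m=2,3$, let $I_m\subset S$ be the ideal of the points where $\cK$ has multiplicity at least $m$. Its symbolic cube $I_m^{(3)}$ is generated by the forms vanishing to order at least three at these points. We use one further known result.

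\begin{theorem}[{\cite[Proposition 8.1]{BDH}}]\label{thm:BDH}
The equation of $\cK_1$ does not lie in the square of the ideal of its $49$ singular points.
\end{theorem}

S.~Akesseh \cite{Ake} showed that such statements survive flat pullback, and this is how $I_3$ is treated in \cite{PR}. Applying the same idea to a colon ideal settles $I_2$ as well.

\begin{proposition}
Let $f$ be the equation of $\cK$, and let $H$ be the Hessian determinant of $F$. Then $f\in I_3^{(3)}\setminus I_3^2$ and $Hf\in I_2^{(3)}\setminus I_2^2$.
\end{proposition}

\begin{proof}
Theorem \ref{thm:main} and Remark \ref{rmk:hessian} give $f\in I_3^{(3)}$ and $Hf\in I_2^{(3)}$. Since $I_2\subset I_3$, it suffices to prove that $Hf\notin I_3^2$.

The partial derivatives of $F$ form a regular sequence, so $S$ is free over $R=\bbC[F_x,F_y,F_z]$, the coordinate ring of the dual plane. Extension of ideals from $R$ to $S$ therefore commutes with finite intersections and colons. Let $I\subset R$ be the ideal of the 49 axes and bitangents, viewed as points of the dual plane. The ideal of one such point $L$ is generated by the equations of two polars. These meet transversely by Proposition \ref{pro:fibres}, so in $S$ they generate the ideal of $\nabla^{-1}(L)$. Hence $IS=I_3$.

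The form $f$ is the product of the $\partial_pF$ over all centres $p$, so it lies in $R$. By Remark \ref{rmk:duality} and Theorem \ref{thm:BDH}, the homogeneous ideal $(I^2:_Rf)$ is proper. Consequently
\[(I_3^2:_Sf)=(I^2:_Rf)\,S\subseteq(F_x,F_y,F_z).\]

It remains to recall the standard fact that $H\notin(F_x,F_y,F_z)$. Here is a direct check. In Klein's coordinates, $H$ is proportional to $xy^5+yz^5+zx^5-5x^2y^2z^2$, and the ideal is generated by $3x^2y+z^3$ and its cyclic permutations. Take the functional on sextics which is $1$ on $x^2y^2z^2$, is $-3$ on $xy^5,yz^5,zx^5$, and vanishes on the other monomials. It kills every multiple of the three generators, but takes the value $-14$ on the sextic above.
\end{proof}

{\footnotesize
\begin{thebibliography}{99}

\bibitem{Ake} S.~Akesseh, Ideal containments under flat extensions, \emph{J. Algebra} 492 (2017), 44--51.

\bibitem{BDH} Th.~Bauer, S.~Di~Rocco, B.~Harbourne, J.~Huizenga, A.~Seceleanu and T.~Szemberg, Negative curves on symmetric blowups of the projective plane, resurgences and Waldschmidt constants, \emph{Int. Math. Res. Not.} (2019), 7459--7514; arXiv:1609.08648.

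\bibitem{Dim} A.~Dimca, Freeness versus maximal global Tjurina number for plane curves, \emph{Math. Proc. Cambridge Philos. Soc.} 163 (2017), 161--172.

\bibitem{Dol} I.~Dolgachev, Dual homogeneous forms and varieties of power sums, \emph{Milan J. Math.} 72 (2004), 163--187.

\bibitem{DK} I.~Dolgachev and V.~Kanev, Polar covariants of plane cubics and quartics, \emph{Adv. Math.} 98 (1993), 216--301.

\bibitem{Elk} N.~Elkies, The Klein quartic in number theory, in \emph{The Eightfold Way}, MSRI Publ. 35, Cambridge University Press, 1999, 51--102.

\bibitem{GP} G.~G\'evay and P.~Pokora, Klein's arrangements of lines and conics, arXiv:2211.15309.

\bibitem{JPZ} M.~Janasz, P.~Pokora and M.~Zieli\'nski, On arrangements of smooth plane quartics and their bitangents, arXiv:2308.16514.

\bibitem{JOS} R.~H.~Jeurissen, C.~H.~van~Os and J.~H.~M.~Steenbrink, The configuration of bitangents of the Klein curve, \emph{Discrete Math.} 132 (1994), 83--96.

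\bibitem{Kle} F.~Klein, \"Uber die Transformation siebenter Ordnung der elliptischen Funktionen, \emph{Math. Ann.} 14 (1879), 428--471.

\bibitem{PR} P.~Pokora and J.~Ro\'e, The 21 reducible polars of Klein's quartic, arXiv:1803.06411.

\end{thebibliography}}

\end{document}
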